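\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Automorphic equivalence in arbitrary rank]
{Automorphic equivalence in free associative algebras of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_n$ be the free associative algebra of rank $n$ over a field $K$.
We prove that no algorithm decides whether two elements of $F_n$ lie in the
same orbit of $\Aut F_n$ if $n\geq 4$ and $K$ is algebraically closed, or if
$n\geq 5$ and $K$ is arbitrary. For $n=3$ the problem is undecidable over a
suitable algebraically closed constructive field of each characteristic.
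For $n=2$ and any $K$, equivalent nonconstant elements $u,v$ are related by
an automorphism of degree at most $\deg u\cdot\deg v$, and this bound is
asymptotically sharp.

Drensky and Yu solved the problem for $n=2$ over all algebraically closed
constructive fields. Our bound extends their theorem to further fields, and
our other results show that it holds in rank $n$ if and only if $n\leq 2$.
Their theorem on semiinvariants also fails in every rank $n\geq 3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field and let $F_n=K\langle x_1,\ldots,x_n\rangle$ be the free
unitary associative algebra of rank $n$. We call $u,v\in F_n$ equivalent if
$v=\varphi u$ for some $\varphi\in\Aut F_n$. The automorphic equivalence
problem asks for an algorithm which recognizes equivalent pairs. For free
groups of every finite rank such an algorithm was found by Whitehead \cite{Wh}.
For polynomials in two commuting variables the problem was solved by
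Wightwick \cite{W} and by Makar-Limanov, Shpilrain, and Yu \cite{MSY}.

Drensky and Yu \cite{DY} solved the problem for $F_2$ when $K$ is
algebraically closed and constructive, i.e., has computable operations and
decidable equality. They also decided whether a given $u\in F_2$ is a
semiinvariant of a nontrivial automorphism $\varphi$, i.e., whether
$\varphi u\in Ku$ for some $\varphi\neq 1$. Their proof rests on the tameness
of the automorphisms of $F_2$, due to Czerniakiewicz \cite{Cz} and
Makar-Limanov \cite{ML}, and on a lemma of Lane (see Section 6.9 of \cite{C}):
along the canonical decomposition of an automorphism the degree of an element
first falls and then rises.

This method is not available in higher rank, since $F_3$ has wild
automorphisms by a theorem of Umirbaev \cite{U2}. Some related problems are
known to be undecidable. These include endomorphic reducibility in free rings
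(Roman'kov \cite{Ro}), membership in finitely generated subalgebras of free
associative algebras (Umirbaev \cite{U1}), and solvability of equations in
these algebras (Kharlampovich and Myasnikov \cite{KM}). On the other hand,
automorphisms can be recognized among the endomorphisms (Yagzhev \cite{Y}).
To our knowledge, the automorphic equivalence problem has been open for
every $n\geq 3$.

In this paper we determine the ranks in which the theorems of Drensky and Yu
are true. If $n\geq 4$ and $K$ is algebraically closed, or if $n\geq 5$ and
$K$ is any field, we construct an element of $F_n$ whose orbit is not
recursive (Theorem \ref{high}). For $n=3$ we prove undecidability over a
suitable algebraically closed constructive field of each characteristic
(Theorem \ref{three}). For $n=2$ we prove, over any field, the asymptotically
sharp bound $\deg u\cdot\deg v$ for the least degree of an automorphism
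sending $u$ to $v$ (Theorem \ref{two}). It reduces the problem to a single
system of algebraic equations and contains the equivalence theorem of
\cite{DY}. The last section treats semiinvariants. We do not settle rank 3
over such fields as $\overline{\mathbb Q}$, or rank 4 over such fields as
$\mathbb Q$; see Remark \ref{open}.

The negative results need no description of $\Aut F_n$. We multiply our
elements by a fixed element of degree 8, which forces an automorphism to act
as $x_1\mapsto x_1$, $x_2\mapsto x_2+q(x_1)$. Equivalence then becomes a
system of linear functional equations for the polynomial $q$, and these
equations simulate a Minsky machine. The passage from machines to piecewise
affine maps of the integers follows Minsky \cite{Mi} and Conway \cite{Co}.
Functional equations with roots of unity were attached to the $3x+1$ map by
Berg and Meinardus \cite{BM}. Our main step is to realize such equations with
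only two or three generators besides $x_1,x_2$.

\section{Preliminaries}

We denote by $K_0$ the prime subfield of $K$ and put
\[
x=x_1,\quad y=x_2,\quad c=[x,y]=xy-yx,\quad \theta=cxc(c+xc+x^3).
\]
Let $W$ be the subalgebra generated by $x$ and $c$. It is fixed elementwise by
every substitution $x\mapsto x$, $y\mapsto y+q(x)$. The ring $K[s,t]$ acts on
$F_n$ by $s^it^j\circ p=x^ipx^j$, and
\begin{equation}\label{decomp}
F_n=K[x]\oplus\bigoplus_{\omega}K[s,t]\circ\omega,
\end{equation}
where $\omega$ runs over the nonempty words which neither begin nor end with
$x$. Each $K[s,t]\circ\omega$ is a free module of rank 1, and $D(s,t)$ acts on
$K[x]$ as multiplication by $D(x,x)$. Taking $D=s-t$, we see that the
centralizer of $x$ is $K[x]$.

The proof of the first lemma is an elementary instance of the weak algorithm
of Cohn \cite{C}.

\begin{lemma}\label{rigid}
Let $\varphi\in\Aut F_n$ and let $a,b\in F_n$ be nonzero.

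{\rm (i)} If $i\neq 2$ and $(\varphi x_i)ca=x_icb$, then
$\varphi x_i\in K^{\ast}x_i$.

{\rm (ii)} If $(\varphi\theta)a=\theta b$, then $a=b$, $\varphi x=x$, and
$\varphi y=y+q(x)$ for some $q\in K[x]$.
\end{lemma}

\begin{proof}
(i) Write $\varphi x_i=\alpha+\sum x_jX_j$ with $\alpha\in K$, and
$ca=\sum x_ja_j$. For $j\neq i$ the monomials beginning with $x_j$ give
$\alpha a_j+X_jca=0$. Since $\deg a_j<\deg(ca)$, we obtain $X_j=0$ and
$\alpha a_j=0$. As $a_2=-xa\neq 0$, we have $\alpha=0$. The element
$\varphi x_i=x_iX_i$ is irreducible, so $X_i\in K^{\ast}$.

(ii) The commutator $\varphi c$ has no terms of degree less than 2, so
$\varphi c=\sum x_ix_jC_{ij}$. The hypothesis has the form
$(\varphi c)a'=cb'$ with $a'\neq 0$. Comparing the first two letters, we get
$C_{12}a'=-C_{21}a'=b'$, and $C_{ij}=0$ for the other pairs. Hence
$\varphi c=cC_{12}$. The element $c$ is irreducible, because it is homogeneous
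and is not a product of two linear forms. Therefore $\varphi c=\gamma c$ with
$\gamma\in K^{\ast}$. We cancel the first $c$ and obtain $\varphi x=\beta x$
from (i). Cancelling $xc$ now gives
\[
(\gamma c+\beta\gamma xc+\beta^3x^3)a''=(c+xc+x^3)b,
\quad a''=\beta\gamma^2a.
\]
The sum $cF_n+xcF_n+x^3F_n$ is direct, as one sees by considering first the
monomials beginning with $y$ and then those beginning with $xy$. Thus
$\gamma a''=\beta\gamma a''=\beta^3a''=b$, whence $\beta=\gamma=1$ and $a=b$.
Finally, $\varphi c=c$ means that $\varphi y-y$ commutes with $x$.
\end{proof}

We call a linear operator on $F_n$ \emph{admissible} if it has the form
$L(p)=\sum a_jpb_j$ with $a_j,b_j\in W$.

\begin{corollary}\label{linear}
Let $3\leq r\leq n$, let $L_2,\ldots,L_r$ be admissible with $L_3(x_3)\neq 0$,
and let $f\in W$. Put $w=\sum_{i=2}^rL_i(x_i)$. Then $\theta w$ and
$\theta(w+f)$ are equivalent in $F_n$ if and only if
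\[
f-L_2(q(x))\in L_3(F_2)+\cdots+L_r(F_2)\quad\text{for some }q\in K[x].
\]
\end{corollary}

\begin{proof}
If $f-L_2(q)=\sum_{i\geq 3}L_i(p_i)$ with $p_i\in F_2$, then the automorphism
which adds $q(x)$ to $y$ and $p_i$ to $x_i$, $3\leq i\leq r$, fixes $W$ and
sends $w$ to $w+f$. Conversely, let $\varphi(\theta w)=\theta(w+f)$. Both $w$
and $w+f$ depend on $x_3$, so they are nonzero. By Lemma \ref{rigid},
$\varphi$ fixes $W$, $\varphi y=y+q(x)$, and $\varphi w=w+f$. Hence
$f-L_2(q)=\sum_{i\geq 3}L_i(\varphi x_i-x_i)$, and it remains to put
$x_3=\cdots=x_n=0$.
\end{proof}

We shall compute with admissible operators by means of the usual encoding of
words by commutative monomials. If
$p=\sum\gamma_ix^{i_0}yx^{i_1}\cdots yx^{i_k}\in F_2$ is homogeneous of degree
$k$ in $y$, its \emph{symbol} is
\[
\widehat p(s_0,\ldots,s_k)=
\frac{\sum\gamma_is_0^{i_0}s_1^{i_1}\cdots s_k^{i_k}}
{(s_0-s_1)(s_1-s_2)\cdots(s_{k-1}-s_k)}.
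\]
For a given $k$ the symbol determines $p$. If $p'$ has degree $l$ in $y$, then
the symbol of $pp'$ is
$\widehat p(s_0,\ldots,s_k)\widehat{p'}(s_k,\ldots,s_{k+l})$.
The symbol of $x^{i_0}cx^{i_1}\cdots cx^{i_k}$ is
$s_0^{i_0}\cdots s_k^{i_k}$. Thus every polynomial in $s_0,\ldots,s_k$ is the
symbol of an element of $W$ of degree $k$ in $y$.

We fix a recursively enumerable nonrecursive set $\mathcal H$ of nonnegative
integers. By a theorem of Minsky (\cite{Mi}, see also Section 2.2 of
\cite{S}), there is a deterministic machine with two counters and states
$0,1,\ldots,d$ with the following property. Started in state 1 with counters
$(2^N,0)$, it stops in state 0 with counters $(0,0)$ if $N\in\mathcal H$, and
it works forever otherwise. The instruction in a state $i\geq 1$ is of one of
two kinds. Either it increases a counter by 1 and passes to a state $i'$, or
it decreases a counter by 1 and passes to $i'$, passing to $i''$ instead if
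this counter is empty.

An \emph{equation of type $a$} in unknown polynomials $h_i\in K[z]$ is an
equation
\[
\sum_i\bigl(\alpha_i(z)h_i(z)+\beta_i(z)h_i(z^a)\bigr)=\gamma(z),
\quad \alpha_i,\beta_i,\gamma\in{\mathbb Z}[z].
\]

\begin{lemma}\label{machine}
There is an absolute constant $m_0\geq 3$ such that for $m\geq m_0$ one can
compute from $N$ two systems $\Sigma_N$ and $\Sigma_N^0$ of equations of types
$2,3,5$ in $h_0,\ldots,h_{m-1}$ with the following properties over every field.

{\rm (i)} $\Sigma_N$ has at most $m$ equations, and only their right-hand
sides depend on $N$. It has a solution if and only if $N\in\mathcal H$.

{\rm (ii)} $\Sigma_N^0$ is homogeneous and has at most $m$ equations of each
type. It has a nonzero solution if and only if $N\in\mathcal H$.
\end{lemma}

\begin{proof}
Consider a directed graph with vertices $(i,k)$, $0\leq i\leq d$, $k\geq 1$.
The exponents of the primes $p=2,3$ in $k$ represent the counters, and the
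exponent of 5 counts the steps. An instruction of the first kind gives the
edges $(i,k)\to(i',5pk)$. An instruction of the second kind gives
$(i,k)\to(i',5k/p)$ if $p\mid k$, and $(i,k)\to(i'',5k)$ otherwise. We add the
edges $(0,5k)\to(0,k)$.

At most one edge leaves each vertex. There are no directed cycles: the
exponent of 5 grows until the state 0 is reached, and afterwards the state
remains 0 and $k$ decreases. Hence the underlying graph is a forest. No edge
leaves $(0,1)$, so its component consists of the vertices whose forward path
ends in $(0,1)$. This component contains $(1,k_N)$, $k_N=2^{2^N}$, if and only
if $N\in\mathcal H$.

Represent $(i,k)$ by $z^ke_i$, where $e_0,\ldots,e_d$ is the standard basis of
$K[z]^{d+1}$, and represent an edge by the difference of its ends. The edges
of a forest are linearly independent, and the difference of two vertices lies
in their span exactly when the vertices are in one component. Our edges form
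finitely many disjoint families
\[
(i,al+b)\to(i',a'l+b'),\quad l=0,1,2,\ldots,
\]
with $a,a'$ dividing 30. The linear combination of the edges of this family
with coefficients $\eta_l$ is
\[
z^bh(z^a)e_i-z^{b'}h(z^{a'})e_{i'},\quad h(z)=\sum\eta_lz^l.
\]
Let $\partial$ be the sum of these expressions, with unknowns
$h_1,h_2,\ldots$ for the different families. For $\Sigma_N$ we take the $d+1$
coordinates of the equation $\partial=z^{k_N}e_1-ze_0$. For $\Sigma_N^0$ we take
\[
\partial=h_0(z)(z^{k_N}e_1-ze_0),\quad h_0(z)=h_0(z^2).
\]
The last equation says that $h_0$ is a constant. The assertions on solutions
follow from the properties of the forest.

To obtain equations of types $2,3,5$, we repeatedly introduce new unknowns by
equations $h'(z)=h(z^a)$, $a\in\{2,3,5\}$. Let $m_0\geq 3$ bound the numbers of
unknowns and of equations in both systems. For $m\geq m_0$ we add unused
unknowns to have $m$ of them. In $\Sigma_N^0$ we equate the unused unknowns to
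0. These equations may be assigned any type, and there are at most $2m$
equations in all, so we can keep at most $m$ of each type.
\end{proof}

The formula
\begin{equation}\label{pack}
q(z)=\sum_{i=0}^{m-1}z^ih_i(z^m)
\end{equation}
defines a linear bijection $K[z]^m\to K[z]$. It allows us to work with one
unknown polynomial. From now on $\zeta$ is a root of unity of order $m\geq 3$
in an extension of $K$.

\begin{lemma}\label{packing}
Let $S$ be a finite set of positive integers. A system of at most $m$ equations
\[
\sum_{e\in S}\sum_{i=0}^{m-1}\alpha_{lei}(z)h_i(z^e)=\gamma_l(z),
\quad l=0,1,\ldots,
\]
with coefficients in ${\mathbb Z}[z]$ is equivalent, by means of
{\rm (\ref{pack})}, to one equation
\begin{equation}\label{one}
\sum_{e\in S}\sum_{j=0}^{m-1}A_{ej}(z)q(\zeta^jz^e)=g(z).
\end{equation}
The $A_{ej}\in K_0(\zeta)[z]$ are computed from the left-hand sides, and
$g\in K_0[z]$ is computed linearly from the right-hand sides.
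\end{lemma}

\begin{proof}
Replace $z$ by $z^m$ in the $l$-th equation, multiply it by $z^l$, and add the
results. Different equations occupy different classes of exponents modulo $m$,
so the sum is equivalent to the system. Now use
\[
h_i(z^{em})=\frac{1}{mz^{ei}}\sum_{j=0}^{m-1}\zeta^{-ij}q(\zeta^jz^e)
\]
and multiply by $z^{m\max S}$.
\end{proof}

The next proposition is the main step. It realizes three equations of this
kind with two operators.

\begin{proposition}\label{four}
Let $m$ be odd and $\zeta\in K$. Put $D=(t-s^2)(t-s^3)(t-s^5)$ and
\[
L_3(p)=px-\zeta xp,\quad L_4(p)=(D\circ p)c-cx(D\circ p).
\]
Consider a system with coefficients in $K_0(\zeta)[z]$,
\begin{equation}\label{system}
\sum_{j=0}^{m-1}\bigl(A_{a,2j}(z)q(\zeta^jz)+A_{a,2j+1}(z)q(\zeta^jz^a)\bigr)
=g_a(z),\quad a=2,3,5.
\end{equation}
One can compute $b\in W$ from the left-hand sides, and $f\in W$ linearly from
the right-hand sides, such that $q\in K[z]$ satisfies {\rm (\ref{system})}
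if and only if
\[
f-q(x)b\in L_3(F_2)+L_4(F_2).
\]
The elements $b,f$ have coefficients in $K_0(\zeta)$ and are homogeneous of
degree $2$ in $y$.
\end{proposition}

\begin{proof}
{\it Step 1.} Define a linear operator $T$ on $K(s,t)$ by
$(TP)(s,t)=tP(t,\zeta s)$. Then $(T^2P)(s,t)=\zeta stP(\zeta s,\zeta t)$, so
$T^{2m}$ is multiplication by $(st)^m$. With
$U=1+T+\cdots+T^{2m-1}$ and $\delta=1-(st)^m$ we have
\[
U(1-T)=(1-T)U=\delta,
\]
and multiplication by $\delta$ commutes with $U$. Let $R\in K[s,t]$. We claim
that the element of degree 2 in $y$ with symbol $(\delta R)(s_0,s_1)$ belongs
to $L_3(F_2)+L_4(F_2)$ if and only if
\begin{equation}\label{vanish}
(UR)(z,z^a)=0,\quad a=2,3,5.
\end{equation}

The operator $L_3$ preserves the degree in $y$ and $L_4$ raises it by 1. So
the membership means that
\begin{equation}\label{symbols}
(\delta R)(s_0,s_1)=(s_2-\zeta s_0)\widehat{p_3}+P(s_0,s_1)-s_1P(s_1,s_2),
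\quad P=D\widehat{p_4},
\end{equation}
for some $p_3,p_4\in F_2$ of degrees $2,1$ in $y$. Since $\zeta\neq 1$ and
$s,t$ are independent, no denominator vanishes at
$(s_0,s_1,s_2)=(s,t,\zeta s)$. This substitution gives $\delta R=(1-T)P$,
whence $UR=P=D\widehat{p_4}$. As $(s-t)\widehat{p_4}(s,t)$ is a polynomial,
(\ref{vanish}) follows.

Conversely, (\ref{vanish}) implies that $D$ divides the polynomial $P=UR$.
Choose $p_4$ with symbol $P/D$. Since $(1-T)P=\delta R$, the polynomial
\[
(\delta R)(s_0,s_1)-P(s_0,s_1)+s_1P(s_1,s_2)
\]
is divisible by $s_2-\zeta s_0$. The quotient is the symbol of an element
$p_3$ satisfying (\ref{symbols}). The claim is proved.

{\it Step 2.} For $a=2,3,5$ and $0\leq j<m$ put
\[
\pi_{a,2j}(z)=(\zeta^jz,\zeta^jz^a),\quad
\pi_{a,2j+1}(z)=(\zeta^jz^a,\zeta^{j+1}z).
\]
These are the successive images of $(z,z^a)$ under
$(s,t)\mapsto(t,\zeta s)$. Hence
\begin{equation}\label{sum}
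(UR)(z,z^a)=\sum_{l=0}^{2m-1}\kappa_{al}(z)R(\pi_{al}(z))
\end{equation}
with nonzero monomials $\kappa_{al}\in K_0(\zeta)[z]$ independent of $R$.
The maps $\pi_{a,2j}$ and $\pi_{a,2j+1}$ parametrize the irreducible curves
\[
t=\zeta^{j(1-a)}s^a\quad\text{and}\quad s=\zeta^{j(1-a)-a}t^a.
\]
These $6m$ curves are distinct, because $a-1\in\{1,2,4\}$ is prime to $m$.

Let $E_{al}(s,t)$ be the product of the defining polynomials of all these
curves except the one parametrized by $\pi_{al}$. Put
\[
\varepsilon_{al}(z)=\kappa_{al}(z)E_{al}(\pi_{al}(z))\neq 0,
\quad \Delta=\prod_{a,l}\varepsilon_{al}.
\]
Let $\ell_{al}(s,t)$ be the linear form with $\ell_{al}(\pi_{al}(z))=z$. For
$A\in K[z]$ define
\[
I_{al}(A)=E_{al}\cdot(A\Delta/\varepsilon_{al})(\ell_{al})\in K[s,t].
\]
This polynomial vanishes on the other curves, and its value at $\pi_{al}(z)$
is $\Delta A/\kappa_{al}$. Set
\[
G=\sum_{a,l}I_{al}(A_{al}),\quad H=\sum_aI_{a0}(g_a),\quad R=H-q(s)G.
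\]
By (\ref{sum}), $(UR)(z,z^a)$ is $\Delta$ times the difference of the right
and left sides of the $a$-th equation in (\ref{system}). By Step 1, the
elements $b,f\in W$ of degree 2 in $y$ with symbols $(\delta G)(s_0,s_1)$ and
$(\delta H)(s_0,s_1)$ have the required property.
\end{proof}

With one more operator the root of unity need not belong to $K$.

\begin{proposition}\label{five}
Consider an equation {\rm (\ref{one})} with $S=\{1,2,6,30\}$. One can compute
admissible operators $L_2,\ldots,L_5$ from its left-hand side, with
$L_3(p)=px-xp$, and $f\in W$ from its right-hand side, all with coefficients
in $K_0$, with the following property. Every solution $q\in K_0[z]$ of
{\rm (\ref{one})} satisfies
\begin{equation}\label{member}
f-L_2(q(x))\in L_3(F_2)+L_4(F_2)+L_5(F_2),
\end{equation}
and every $q\in K[z]$ satisfying {\rm (\ref{member})} is a solution of
{\rm (\ref{one})}.
\end{proposition}

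\begin{proof}
Let $k=4(m+1)$ and let $\sigma_0=z,\sigma_1,\ldots,\sigma_{k-1}$ be the
sequence formed by the four blocks
\[
z^e,\ \zeta z^e,\ \ldots,\ \zeta^{m-1}z^e,\ z^e,\quad e=1,2,6,30,
\]
in this order. We extend it with period $k$. Equation (\ref{one}) takes the
form $\sum_{i=0}^{k-1}A_i(z)q(\sigma_i)=g(z)$. Let
\[
D=(t-s^2)(t-s^3)(t-s^5)(s-t^{30})\prod_{j=1}^{m-1}(t-\zeta^js)\in K_0[s,t].
\]
Exactly one of the displayed factors, say $d_i$, vanishes at
$(\sigma_i,\sigma_{i+1})$. It is $t-\zeta s$ inside the blocks, and each of the
first four factors occurs once in a period, between two blocks. Put
\[
E=\prod_{i=0}^{k-1}(D/d_i)(s_i,s_{i+1}),
\]
where $s_k$ is read as $s_0$. Let $\Tr$ be the trace from $K_0(\zeta)$ to
$K_0$, applied to the coefficients of polynomials.

We work in degree $k$ in $y$. Let $f\in W$ have symbol $\Tr(Eg(s_0))$. If we
insert $q(x)$ next to the factor $x^{j_i}$ of $x^{j_0}c\cdots cx^{j_k}$, the
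symbol is multiplied by $q(s_i)$. So we can write down an admissible $L_2$
such that, for all $q\in K[z]$, the symbol of $f-L_2(q(x))$ is
\[
R=\Tr(Eg(s_0))-\sum_{i=0}^{k-1}\Tr(EA_i(s_0))\,q(s_i).
\]
Let $L_4(p)=pc-cp$ and $L_5(p)=(D\circ c)p$. In degree $k$ the symbols of
$L_3(p)$, $L_4(p)$, $L_5(p)$ are, respectively,
\begin{gather*}
(s_k-s_0)\widehat p(s_0,\ldots,s_k),\qquad
\widehat p(s_0,\ldots,s_{k-1})-\widehat p(s_1,\ldots,s_k),\\
D(s_0,s_1)\widehat p(s_1,\ldots,s_k).
\end{gather*}

Suppose that $q\in K_0[z]$ is a solution. Modulo polynomial symbols of the
first two kinds we may identify $s_k$ with $s_0$ and permute
$s_0,\ldots,s_{k-1}$ cyclically. The third kind then contains all multiples of
$D(s_0,s_1)$. So it suffices to show that $R$ lies in the ideal generated by
the $D(s_i,s_{i+1})$. The equations $d_i(s_i,s_{i+1})=0$, $0\leq i\leq k-2$,
successively express $s_{i+1}$ as $\sigma_{i+1}(s_0)$. Therefore
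\[
R_0=g(s_0)-\sum A_i(s_0)q(s_i)
\]
belongs to the ideal generated over $K_0(\zeta)$ by these $d_i(s_i,s_{i+1})$.
Hence $ER_0$ belongs to the ideal generated by the $D(s_i,s_{i+1})$, and so
does $R=\Tr(ER_0)$. This proves (\ref{member}).

Conversely, assume (\ref{member}). Since $\sigma_i\neq\sigma_{i+1}$, the map
\[
\Lambda(P)=\sum_{j=0}^{k-1}P(\sigma_j,\sigma_{j+1},\ldots,\sigma_{j+k})
\]
is defined on all symbols. It annihilates the symbols of the three kinds
above, so $\Lambda(R)=0$. Let $\rho$ belong to the Galois group of
$K_0(\zeta)/K_0$. The polynomial $\rho E$ is nonzero at
$(\sigma_j,\ldots,\sigma_{j+k-1})$ if and only if $\rho d_i=d_{i+j}$ for all
$i$. The factor $t-s^2$ forces $j=0$, and then the factor $t-\zeta s$ forces
$\rho=1$. Thus
\[
0=\Lambda(R)=E(\sigma_0,\ldots,\sigma_{k-1})
\Bigl(g(z)-\sum A_i(z)q(\sigma_i)\Bigr)
\]
with a nonzero first factor, and $q$ is a solution.
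\end{proof}

We finish this section with facts about rank two. For $\varphi\in\Aut F_2$
put $\deg\varphi=\max(\deg\varphi x,\deg\varphi y)$. The canonical form of
$\varphi$ (\cite{Cz}, \cite{ML}, see Section 2 of \cite{DY}) can be stated as
follows. There are $f_0,\ldots,f_{r+1}\in F_2$, $r\geq 0$, such that
\begin{equation}\label{chain}
f_{i+1}=f_{i-1}+p_i(f_i),\quad p_i\in K[z],\quad k_i=\deg p_i\geq 2,
\quad 1\leq i\leq r,
\end{equation}
and the pairs $(f_0,f_1)$ and $(f_r,f_{r+1})$ differ from $(x,y)$ and
$(\varphi x,\varphi y)$, respectively, by invertible affine changes. Each pair
$(f_i,f_{i+1})$ freely generates $F_2$, and $[f_i,f_{i+1}]\in K^{\ast}c$.
Let $\deg'$ and $\deg''$ be the degrees with respect to $(f_0,f_1)$ and
$(f_r,f_{r+1})$. We use the same notation in $K[x,y]$. By induction, in both
algebras
\begin{equation}\label{degrees}
\deg'f_j=k_1\cdots k_{j-1},\quad \deg''f_j=k_{j+1}\cdots k_r.
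\end{equation}
In particular, $\deg\varphi=k_1\cdots k_r$.

\begin{lemma}\label{witness}
Let $C=K$ or $C=K[f_j]$. If $v\in F_2$ is not in the subalgebra generated by
$C$ and $c$, then there is $w\in K[x,y]\setminus C$ with
$\deg'w\leq\deg'v$ and $\deg''w\leq\deg''v$.
\end{lemma}

\begin{proof}
The ideal $I$ generated by $c$ is homogeneous in both gradings. The products
$x^{a_0}y^{b_0}c\cdots cx^{a_l}y^{b_l}$, $l\geq 0$, form a basis of $F_2$
(Lemma 3 of \cite{DY}), and the rewriting $yx=xy-c$ never lowers the number of
factors $c$. Hence
\[
K[x,y]^{\otimes(l+1)}\to I^l/I^{l+1},\quad
w_0\otimes\cdots\otimes w_l\mapsto w_0cw_1\cdots cw_l,
\]
is an isomorphism. It raises both gradings by $2l$.

Let $v\in I^l\setminus I^{l+1}$ and let $\overline v$ be the corresponding
tensor. Suppose that $\overline v\in C^{\otimes(l+1)}$. We lift it to a linear
combination of the products $f_j^{a_0}c\cdots cf_j^{a_l}$, or to a multiple of
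$c^l$ if $C=K$. The leading forms of $f_j$ in different tensor factors are
algebraically independent. So, by (\ref{degrees}), each degree of the lift is
$2l$ plus that of $\overline v$, and does not exceed that of $v$. We subtract
the lift from $v$ and repeat. The result is never 0, and nonzero elements of
$I^l$ have degree at least $2l$. Therefore we eventually reach
$\overline v\notin C^{\otimes(l+1)}$. Applying suitable linear functionals to
all tensor factors but one, we obtain $w$.
\end{proof}

\section{The main results}

We take the ranks in increasing order. The first proof is a multiplicative
version of the arguments of Lane and of \cite{MSY}, with orders of poles in
place of degrees.

\begin{theorem}\label{two}
Let $K$ be any field and let $u,v\in F_2\setminus K$ be equivalent. Then
$v=\varphi u$ for some $\varphi\in\Aut F_2$ with
\[
\deg\varphi\leq\deg u\cdot\deg v.
\]
Consequently, equivalence in $F_2$ is decidable over every constructive field
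over which the solvability of systems of algebraic equations is decidable.
\end{theorem}

\begin{proof}
Let $v=\varphi u$ and $\varphi c=\gamma c$. If $v\in K[c]$, we may replace
$\varphi$ by $x\mapsto\gamma x$, $y\mapsto y$. So let $v\notin K[c]$, and take
a sequence (\ref{chain}) for $\varphi$. Then $d'=\deg'v=\deg v$ and
$d''=\deg''v=\deg u$. We may assume that $k_1\cdots k_r>d'$ and choose $j$ with
\[
k_1\cdots k_{j-1}\leq d'<k_1\cdots k_j.
\]

By Lemma \ref{witness} there is a nonconstant $w\in K[x,y]$ with
$\deg'w\leq d'$ and $\deg''w\leq d''$. For any such $w$, regard $K(x,y)$ as a
function field in one variable over $K(w)$. Take any place at which some
element of $K[x,y]$ has a pole, and let $\nu_i=-\operatorname{ord}f_i$.
Since $f_i,f_{i+1}$ generate $K[x,y]$, we have $\max(\nu_i,\nu_{i+1})\geq 1$.
If $w\in K[f_0]$, then $f_0$ has no poles. Otherwise
\[
\nu_0\leq[K(f_0,f_1):K(f_0,w)]\leq\deg'w.
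\]
Thus $\nu_0\leq d'$, and similarly $\nu_{r+1}\leq d''$.

If $\nu_i\geq\nu_{i-1}$ and $i\leq r$, then (\ref{chain}) gives
$\nu_{i+1}=k_i\nu_i$. By induction and symmetry,
\[
\nu_i\geq\nu_{i-1}\ \Rightarrow\ \nu_{r+1}=k_i\cdots k_r\nu_i,\qquad
\nu_i\geq\nu_{i+1}\ \Rightarrow\ \nu_0=k_1\cdots k_i\nu_i.
\]
The choice of $j$ excludes $\nu_j\geq\nu_{j+1}$. Hence $\nu_{j+1}\geq 1$ and
\begin{equation}\label{tail}
k_{j+1}\cdots k_r\nu_{j+1}\leq d''.
\end{equation}

{\it Case 1.} Let $v$ belong to the subalgebra generated by $f_j$ and $c$.
The automorphism $\psi$ defined by $\psi f_j=f_j$, $\psi f_{j+1}=f_{j-1}$ fixes
$c$, so $\psi\varphi u=v$. The elements $\psi\varphi x$ and $\psi\varphi y$ have
degree at most $k_{j+1}\cdots k_r$ in $f_j,f_{j-1}$. By (\ref{degrees}) and
(\ref{tail}), $\deg(\psi\varphi)\leq d'd''$.

{\it Case 2.} Otherwise Lemma \ref{witness} allows us to take
$w\notin K[f_j]$. Then $f_j$ is transcendental over $K(w)$, and we choose a
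place with $\nu_j\geq 1$. By (\ref{chain}),
$\max(\nu_{j-1},\nu_{j+1})\geq k_j\nu_j$. If $\nu_{j-1}\geq k_j\nu_j$, then
$\nu_0=k_1\cdots k_{j-1}\nu_{j-1}>d'$, which is impossible. Hence
$\nu_{j+1}\geq k_j$, and (\ref{tail}) gives
$\deg\varphi=k_1\cdots k_r\leq d'd''$.

Finally, by the test of Dicks \cite{D}, elements $f,g$ generate $F_2$ if and
only if $[f,g]\in K^{\ast}c$. So $u$ and $v$ are equivalent exactly when
\[
u(f,g)=v,\quad \xi[f,g]=c
\]
for some $\xi\in K$ and some $f,g$ of degree at most $\deg u\cdot\deg v$. This
is one finite system of algebraic equations in $\xi$ and the coefficients
of $f,g$.
\end{proof}

\begin{remark}
Theorem \ref{two} applies to finite fields and to real closed constructive
fields, as well as to the algebraically closed ones of \cite{DY}. The bound
cannot be made smaller than $(\deg u-1)(\deg v-1)$. Indeed, let
$u=y(x+y^a)$ and $v=(x+y^b)y$ with $a,b\geq 2$. These elements are equivalent,
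and $v$ is a monomial in the free generators $x+y^b,y$. So $\varphi u=v$ forces
$\varphi y=\lambda(x+y^b)$ and $\varphi(x+y^a)=\lambda^{-1}y$ for some
$\lambda\in K^{\ast}$, whence $\deg\varphi x=ab$.
\end{remark}

In rank three there is no bound of this kind. The field in the next theorem is
built by the classical method of hiding a halting problem in the relations
among the generators, as in Fr\"ohlich and Shepherdson \cite{FS} and
Stoltenberg-Hansen and Tucker \cite{ST}.

\begin{theorem}\label{three}
{\rm (i)} Let $K$ be any field, $\lambda,\mu\in K^{\ast}$, $\lambda\neq 1$, and
\[
w=c(x-1)y-\mu(x-1)yc+x_3x-\lambda xx_3.
\]
The elements $\theta w$ and $\theta(w+(\mu-1)c)$, both of degree $12$, are
equivalent in $F_3$ if and only if $\mu=\lambda^k$ for some integer $k\geq 0$.
If so, every automorphism $\varphi$ sending the first to the second has
$\deg\varphi y\geq k-1$ for the least such $k$.

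{\rm (ii)} In every characteristic there is an algebraically closed
constructive field over which equivalence in $F_3$ is undecidable, even for
elements of degree $12$.
\end{theorem}

\begin{proof}
(i) By Corollary \ref{linear} and its proof, an automorphism with
$\varphi y=y+q(x)$ relating the two elements exists if and only if
$Q=1+(x-1)q$ satisfies
\[
cQ(x)-\mu Q(x)c=px-\lambda xp\quad\text{for some }p\in F_2,
\]
and $\varphi y$ must have this form. We may take $p$ of degree 1 in $y$. In
terms of symbols the condition is
$Q(s_1)-\mu Q(s_0)=(s_1-\lambda s_0)\widehat p$. Since $\lambda\neq 1$, it is
equivalent to $Q(\lambda z)=\mu Q(z)$. As $Q(1)=1$, we have $Q\neq 0$, and
hence $\mu=\lambda^{\deg Q}$. Conversely, if $\mu=\lambda^k$, we take $Q=x^k$.

(ii) For $N\in\mathcal H$ let $t(N)$ be the number of steps after which our
machine stops. Let $K_1$ be the field of rational functions over $K_0$ in
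independent variables $\lambda_N$, $N\geq 0$, and $\mu_N$,
$N\notin\mathcal H$. For $N\in\mathcal H$ put $\mu_N=\lambda_N^{t(N)}$.

We can decide whether a formal polynomial $G$ over $K_0$ in the letters
$\lambda_N,\mu_N$ represents 0 in $K_1$. Run the machine for $\deg G$ steps on
each $N$ such that $\mu_N$ occurs in $G$. If it stops for some $N$, eliminate
$\mu_N$ and start again. If it does not, then distinct monomials of $G$
represent distinct monomials in the independent variables, because
$i+jt(N)$ determines $i$ and $j$ when $i\leq\deg G<t(N)$. In this case $G$
represents 0 only if all its coefficients are 0.

Hence $K_1$ is constructive and the sequences $\lambda_N,\mu_N$ are
computable. By a theorem of Rabin \cite{Ra}, a constructive field embeds
computably into a constructive algebraic closure. Let $K$ be such a closure of
$K_1$. Since $\mu_N$ is a power of $\lambda_N$ if and only if
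$N\in\mathcal H$, the assertion follows from (i).
\end{proof}

From rank four on, undecidability does not depend on a special choice of the
field. All coefficients in the next theorem lie in a fixed number field or
finite field.

\begin{theorem}\label{high}
Suppose that one of the following conditions holds:

{\rm (i)} $n\geq 4$ and $K$ is algebraically closed or, more generally,
contains a root of unity $\zeta$ of odd order $m\geq m_0$;

{\rm (ii)} $n\geq 5$ and $K$ is arbitrary.

\noindent Then there are an element $u\in F_n$ and a computable sequence
$v_N\in F_n$, with coefficients in $K_0(\zeta)$ in case {\rm (i)} and in $K_0$
in case {\rm (ii)}, such that $v_N$ is equivalent to $u$ if and only if
$N\in\mathcal H$. In particular, no algorithm decides membership in the orbit
of $u$ under $\Aut F_n$.
\end{theorem}

\begin{proof}
{\it Case} (i). Apply Lemma \ref{packing} with $S=\{1,a\}$ to the equations of
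type $a$ in $\Sigma_N$, separately for $a=2,3,5$. We obtain a system
(\ref{system}) which is solvable in $K[z]$ if and only if $N\in\mathcal H$, and
whose left-hand sides do not depend on $N$. Proposition \ref{four} provides
$L_3,L_4$ and $b$, independent of $N$, and a computable sequence $f_N\in W$.
Put $L_2(p)=pb$ and $r=4$.

{\it Case} (ii). Choose $m\geq m_0$ not divisible by the characteristic.
In $\Sigma_N$ replace $z$ by $z^2$ in the equations of type 3, and by $z^6$ in
those of type 5. The solutions do not change. Lemma \ref{packing} gives an
equation (\ref{one}) with $S=\{1,2,6,30\}$ whose left-hand side does not depend
on $N$. It has a solution in $K_0[z]$ if $N\in\mathcal H$, and has no solution
in $K[z]$ otherwise. Proposition \ref{five} provides $L_2,\ldots,L_5$,
independent of $N$, and a computable sequence $f_N\in W$. Put $r=5$.

In both cases let
\[
w=\sum_{i=2}^rL_i(x_i),\quad u=\theta w,\quad v_N=\theta(w+f_N),
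\]
and apply Corollary \ref{linear}.
\end{proof}

The automorphisms of $F_1=K[x]$ are affine, so equivalence in rank one is a
system of algebraic equations. Together with Theorems \ref{two}, \ref{three},
and \ref{high} this gives the following.

\begin{corollary}
Fix a characteristic. The automorphic equivalence problem for $F_n$ is
decidable over all algebraically closed constructive fields of this
characteristic if and only if $n\leq 2$.
\end{corollary}

\begin{remark}
Whenever the elements in Theorems \ref{three} and \ref{high} are equivalent,
they are related by a triangular automorphism. So both theorems remain true
for equivalence under tame automorphisms.
\end{remark}

\section{Applications to semiinvariants}

The homogeneous versions of our equations show that the second main theorem of
\cite{DY} does not extend beyond rank two either.

\begin{theorem}\label{semi}
Let $n$ and $K$ satisfy condition {\rm (i)} of Theorem \ref{high}, or let $n=3$
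and let $K$ be the field constructed in Theorem \ref{three}. There is a
computable sequence $u_N\in F_n$ with the following property. If
$N\in\mathcal H$, then $u_N$ is fixed by a nontrivial automorphism. If
$N\notin\mathcal H$, then $\varphi u_N\in Ku_N$ implies $\varphi=1$.
Hence it is undecidable whether an element has a nontrivial stabilizer, and
whether it is a semiinvariant of a nontrivial automorphism.
\end{theorem}

\begin{proof}
{\it Case 1.} Let $n\geq 4$. As in the proof of Theorem \ref{high}, apply
Lemma \ref{packing} and Proposition \ref{four}, now to $\Sigma_N^0$. We obtain
$b_N\in W$, of degree 2 in $y$, such that $q(x)b_N\in L_3(F_2)+L_4(F_2)$ for
some $q\neq 0$ if and only if $N\in\mathcal H$. Put
\[
w_N=1+yb_N+L_3(x_3)+L_4(x_4),\quad
u_N=\theta\Bigl(\prod_{i=5}^nx_ic(x_i+x)\Bigr)w_N.
\]
If $N\in\mathcal H$, the triangular automorphism from the proof of
Corollary \ref{linear} is nontrivial and fixes $u_N$.

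Let $N\notin\mathcal H$ and $\varphi u_N=\xi u_N$, $\xi\in K^{\ast}$. By
Lemma \ref{rigid}(ii), $\varphi x=x$, $\varphi y=y+q(x)$, and we may cancel
$\theta$. If $n\geq 5$, Lemma \ref{rigid}(i) gives $\varphi x_5=\beta x_5$.
After cancelling $x_5c$ we have an equality $\beta(\beta x_5+x)a=(x_5+x)b$ with
$a,b\neq 0$. Hence $\beta^2a=b=\beta a$, so $\beta=1$ and $a=b$. Continuing,
we find that $\varphi$ fixes $x_5,\ldots,x_n$ and $\varphi w_N=\xi w_N$. The
constant terms give $\xi=1$. With $p_i=\varphi x_i-x_i$ we obtain
\[
q(x)b_N+L_3(p_3)+L_4(p_4)=0.
\]
Putting $x_3=\cdots=x_n=0$ shows that $q=0$. It remains to deduce $p_3=p_4=0$
from $L_3(p_3)+L_4(p_4)=0$.

By (\ref{decomp}), the operators $L_3(p)=(t-\zeta s)\circ p$ and
$p\mapsto D\circ p$ are injective on $F_n$. Moreover, $yF_n\cap L_3(F_n)=0$,
because no nonzero multiple of $t-\zeta s$ is a polynomial in $t$ alone.
Suppose that $p_4\neq 0$, and let $P$ be the homogeneous component of highest
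total degree of $D\circ p_4$. The highest component of $L_4(p_4)$ is $-cxP$.
The space $L_3(F_n)$ is graded, so it contains $cxP$. It then also contains
\[
\zeta cxP+L_3(yxP)=yxL_3(P),
\]
which is a nonzero element of $yF_n$. This contradiction gives $p_4=0$, and
then $p_3=0$.

{\it Case 2.} Let $n=3$. We take
\[
u_N=\theta(1+cy-\mu_Nyc+x_3x-\lambda_Nxx_3).
\]
As above, $\varphi u_N=\xi u_N$ if and only if $\xi=1$, $\varphi x=x$,
$\varphi y=y+q(x)$, and $p=\varphi x_3-x_3$ satisfies
\[
cq(x)-\mu_Nq(x)c+px-\lambda_Nxp=0.
\]
If $\mu_N=\lambda_N^k$, the proof of Theorem \ref{three} gives a solution with
$q=x^k$ and $p\in F_2$, and hence a nontrivial automorphism. Otherwise we put
$x_3=0$ and obtain $q(\lambda_Nz)=\mu_Nq(z)$. So $q=0$, and then $p=0$ by
(\ref{decomp}).
\end{proof}

\begin{remark}\label{open}
One would like to know whether equivalence is undecidable for every $n\geq 3$
over every field. Our results fall short of this in two places. In rank three,
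Theorem \ref{three} uses a specially constructed field, and decidability over
$\overline{\mathbb Q}$ or $\overline{\mathbb F}_p$, for example, remains open.
In rank four, Proposition \ref{four} needs a root of unity of large order in
$K$, so fields such as $\mathbb Q$ and ${\mathbb F}_2$ are covered only from
rank five on.
\end{remark}

\end{document}
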